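\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem*{Pone}{Property P1}
\newtheorem*{Ptwo}{Property P2}
\newtheorem*{Pthree}{Property P3}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Qgen}{\text{\rm Q-gen}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tend}[2]{\xrightarrow[#1\to#2]{}}

\title{M\"obius disjointness for models of an ergodic system:\\ a short proof}
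\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Abdalaoui, Ku\l aga-Przymus, Lema\'nczyk and de la Rue proved that the
strong MOMO property, relative to a bounded arithmetic function, passes from
one topological model of an ergodic system to all its uniquely ergodic models.
We give a short, elementary proof of their theorem. The transfer between
models is done by integrating a single continuous function, the mean distance
from an orbit block of one system to the orbit blocks of the other. The same
argument handles uncountably many ergodic components. We also show that the
theorem fails for some unbounded arithmetic functions, and that uniform
integrability is exactly the missing condition.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Sarnak's conjecture}
By a topological system $(X,T)$ we mean a continuous self-map of a compact
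metric space. Sarnak \cite{Sa} conjectured that every such system of zero
entropy is \emph{M\"obius disjoint}: if $\mob$ is the M\"obius function, then
\[
  \frac1N\sum_{n<N}f(T^nx)\mob(n)\tend N\infty0
  \qquad(f\in C(X),\ x\in X).
\]
In particular, this should hold in all uniquely ergodic models of an ergodic
automorphism of zero entropy, however different their topologies are.

\paragraph{Measure-theoretic viewpoint}
M\"obius disjointness of all uniquely ergodic models was proved for
automorphisms with asymptotically orthogonal powers in \cite{ALR}, and for
automorphisms with discrete spectrum in \cite{HWZ}. El Abdalaoui,
Ku\l aga-Przymus, Lema\'nczyk and de la Rue \cite{AKLR} then found a general
principle: it is enough to verify a stronger form of disjointness in one model.
Their theorem was extended to countably many ergodic measures in \cite{KLR},
and to uncountably many in \cite{ADKL}. The purpose of this note is to simplify
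its proof.

\paragraph{Key properties}
Let $\N=\{0,1,2,\ldots\}$ and fix $\bfu\colon\N\to\C$. The two notions below
are taken from \cite{AKLR}, and both are relative to $\bfu$.

\begin{Def}[Sarnak property]
A point $x$ of a topological system $(X,T)$ has the \emph{Sarnak property} when
$\frac1N\sum_{n<N}f(T^nx)\bfu(n)\to0$ for all $f\in C(X)$.
\end{Def}

\begin{Def}[strong MOMO property]
Call a sequence of integers $0=b_0<b_1<\cdots$ \emph{admissible} if
$b_{k+1}-b_k\to\infty$. A topological system $(Y,S)$ has the \emph{strong MOMO
property} when
\[
  \frac1{b_K}\sum_{k<K}\Bigl|\sum_{b_k\le n<b_{k+1}}
  g(S^{n-b_k}y_k)\bfu(n)\Bigr|\tend K\infty0
\]
for all admissible $(b_k)$, all $(y_k)\subset Y$ and all $g\in C(Y)$.
\end{Def}

\paragraph{Main result}
Write $M(X,T)$ for the set of invariant Borel probability measures, and
$\Qgen(x)\subset M(X,T)$ for the set of weak$^*$ limit points of
$\frac1N\sum_{n<N}\delta_{T^nx}$. Let $R$ be an ergodic automorphism of a
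standard probability space $(Z,\mathcal D,\kappa)$. A \emph{model} of $R$ is a
topological system $(Y,S)$, together with $\nu\in M(Y,S)$, such that
$(Y,\nu,S)$ is measure-theoretically isomorphic to $(Z,\kappa,R)$.

\begin{Pone}
Some model of $R$ (not necessarily uniquely ergodic) has the strong MOMO
property.
\end{Pone}

\begin{Ptwo}
Whenever $(X,\mu_1,T),\ldots,(X,\mu_t,T)$ are models of $R$ on one topological
system $(X,T)$, every $x\in X$ with
$\Qgen(x)\subset\conv(\mu_1,\ldots,\mu_t)$ has the Sarnak property.
\end{Ptwo}

\begin{Pthree}
All uniquely ergodic models of $R$ have the strong MOMO property.
\end{Pthree}

\begin{MainTh}[\cite{AKLR}]
For bounded $\bfu$, we have
{\rm P1} $\Longleftrightarrow$ {\rm P2} $\Longleftrightarrow$ {\rm P3}.
\end{MainTh}

The Jewett--Krieger theorem \cite{Je,Kr} states that every ergodic automorphism
of a standard probability space has a uniquely ergodic model. As in
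\cite{AKLR}, it gives P3 $\Rightarrow$ P1 at once. The other two implications
are proved in Section~\ref{s:proof}. They use only the density of $C(Y)$ in
$L^1(\nu)$ and the weak$^*$ compactness of the space of probability measures.

The substance of the theorem is P1 $\Rightarrow$ P2. The proof in \cite{AKLR},
which follows \cite{HWZ}, uses the theorems of Lusin and Tietze to obtain
compact sets on which the isomorphisms are continuous. It then passes to the
points that return often to these sets, thickens them, and cuts the orbit of
$x$ at its visits to the thickened sets along a growing sequence of scales.
The results of \cite{ADKL} rely on the lifting lemma of \cite{KKLR}, which
realizes a prescribed joining by a concatenation of orbit segments.

We need neither construction. We work at a single scale $H$ and consider the
mean distance from the block $(f(T^hw))_{h<H}$ to a set of blocks produced by
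the good model. Being a distance, this function of $w$ is continuous, so its
averages along the orbit of $x$ are controlled by its integrals. The
isomorphisms enter only in a one-line estimate of these integrals, where
measurability is enough.

Several ingredients have precedents. Mean distances between orbit blocks were
used for M\"obius disjointness by Huang, Wang and Ye \cite{HWY}.
Lemma~\ref{l:windows} is a version of the known passage from the strong MOMO
property to typical short intervals, cf.\ \cite[Appendix~C]{KLU}; taking a
supremum over the initial point of each block appears in \cite{GLR,KKLR}. Our
proof of P2 $\Rightarrow$ P3 keeps the concatenation of orbits from
\cite{ALR,AKLR} and only shortens the verification. The choice of signs, also
noted in \cite{AKLR}, replaces the argument with cones, and disjointness from
identities is not needed.

\paragraph{Unbounded arithmetic functions}
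The theorem is stated in \cite{AKLR} for an arbitrary $\bfu$, but the proof
given there uses boundedness.\footnote{See the estimate of $|S_{M_i}-E_K|$ in
Section~2.1 of the arXiv version.} Without some such hypothesis the statement
is false. The following result settles the general case. Say that $\bfu$ is
\emph{uniformly integrable} if
\begin{equation}\label{UI}\tag{UI}
  \lim_{C\to\infty}\limsup_{N\to\infty}
  \frac1N\sum_{n<N}|\bfu(n)|\ind{|\bfu(n)|>C}=0.
\end{equation}

\begin{Prop}\label{p:unbounded}
For every $\bfu\colon\N\to\C$,
\[
  {\rm P2}\iff\bigl({\rm P1}\text{ and }\eqref{UI}\bigr)
  \iff\bigl({\rm P3}\text{ and }\eqref{UI}\bigr).
\]
There are $\bfu$ and $R$ for which {\rm P1} holds while {\rm P2} and {\rm P3}
both fail.
\end{Prop}

\paragraph{Consequences: infinitely many ergodic components}
A few more lines remove the finiteness assumption from P2. The resulting
statement contains \cite[Theorem~A]{ADKL}, for Ces\`aro averages, and the
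pointwise version given in the introduction of that paper.

\begin{Th}\label{t:infinite}
Let $\bfu$ be bounded and let $x$ be a point of a topological system $(X,T)$.
Assume that for each $\mu\in\Qgen(x)$ there is a system $(Y,S)$ with the strong
MOMO property such that almost every ergodic component of $\mu$ yields a factor
of $(Y,\nu,S)$, for some $\nu\in M(Y,S)$ that may depend on the component. Then
$x$ has the Sarnak property.
\end{Th}

Both results are proved in Section~\ref{s:beyond}. The proof of the Main
Theorem does not depend on them.

\section{Passing from one model to another}\label{s:proof}

\subsection{Proof of P1 $\Longrightarrow$ P2}\label{s:12}

For a topological system $(Y,S)$ and a finite nonempty set $G\subset C(Y)$, put
\[
  Q(a,b):=\max_{g\in G,\ y\in Y}
  \Bigl|\sum_{a\le n<b}g(S^{n-a}y)\bfu(n)\Bigr|.
\]

\begin{Lemma}\label{l:windows}
Let $\bfu$ be arbitrary and let $(Y,S)$ have the strong MOMO property. For each
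$\vep>0$ there is $H\ge1$ such that
\[
  \limsup_{N\to\infty}\frac1{NH}\sum_{n<N}Q(n,n+H)\le\vep.
\]
\end{Lemma}

\begin{proof}
Apply the strong MOMO property to each $g\in G$, with $y_k$ maximizing the
modulus of the $k$th block sum, and add the results. For every admissible
$(b_k)$ we get
\begin{equation}\label{e:blocks}
  \frac1{b_K}\sum_{k<K}Q(b_k,b_{k+1})\tend K\infty0.
\end{equation}
If the lemma fails, then for every $H$ some residue class $r_H$ modulo $H$
satisfies
\begin{equation}\label{e:class}
  \limsup_{N\to\infty}\frac1N\sum_{n<N,\ n\equiv r_H}Q(n,n+H)>\vep.
\end{equation}
Starting from $b_0=0$, build $(b_k)$ in stages $H=1,2,\ldots$ At stage $H$,
jump by at least $H$ into the class $r_H$, and continue in steps of $H$ until
$\sum_{k<K}Q(b_k,b_{k+1})>\vep b_K$. This eventually happens, because finitely
many initial terms do not affect \eqref{e:class}. The resulting sequence is
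admissible and contradicts \eqref{e:blocks}.
\end{proof}

Let $(Y,\nu,S)$ be the model given by P1, and let $(X,T)$,
$\mu_1,\ldots,\mu_t$ and $x$ be as in P2. After rescaling, $|\bfu|\le1$. Fix
$f\in C(X)$ and $\vep>0$. For each $j$, choose an isomorphism
$\pi_j\colon(Y,\nu,S)\to(X,\mu_j,T)$ and a function $g_j\in C(Y)$ with
$\|f\circ\pi_j-g_j\|_{L^1(\nu)}<\vep$. Take $G=\{g_1,\ldots,g_t\}$, let $H$ be
given by Lemma~\ref{l:windows}, and define
\[
  D(w):=\min_{g\in G,\ y\in Y}\frac1H\sum_{h<H}
  \bigl|f(T^hw)-g(S^hy)\bigr|\qquad(w\in X).
\]
This is the distance from $(f(T^hw))_{h<H}$ to a fixed subset of $\C^H$, so $D$
is continuous. At $w=\pi_jy$ the pair $(g_j,y)$ competes in the minimum. Since
$T^h\pi_j=\pi_jS^h$ almost everywhere and $\nu$ is invariant,
\begin{equation}\label{e:integral}
  \int D\,d\mu_j
  \le\frac1H\sum_{h<H}\int\bigl|f(\pi_jS^hy)-g_j(S^hy)\bigr|\,d\nu(y)
  =\|f\circ\pi_j-g_j\|_{L^1(\nu)}.
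\end{equation}
Hence $\int D\,d\mu<\vep$ for all $\mu\in\Qgen(x)$, and by weak$^*$ compactness
\begin{equation}\label{e:orbit}
  \limsup_{N\to\infty}\frac1N\sum_{n<N}D(T^nx)\le\vep.
\end{equation}

For each $n$, compare with a pair $(g,y)$ attaining the minimum $D(T^nx)$. The
triangle inequality gives
\[
  \Bigl|\frac1H\sum_{h<H}f(T^{n+h}x)\bfu(n+h)\Bigr|
  \le D(T^nx)+\frac1HQ(n,n+H).
\]
Now average over $n<N$. A shift by $h<H$ changes the sum
$\sum_{n<N}f(T^nx)\bfu(n)$ by at most $2H\|f\|_\infty$, so
\begin{multline}\label{e:key}
  \Bigl|\frac1N\sum_{n<N}f(T^nx)\bfu(n)\Bigr|\\
  \le\frac1N\sum_{n<N}D(T^nx)+\frac1{NH}\sum_{n<N}Q(n,n+H)
  +\frac{2H\|f\|_\infty}N.
\end{multline}
By \eqref{e:orbit} and the choice of $H$, the upper limit of the right-hand
side is at most $2\vep$. As $\vep$ is arbitrary, $x$ has the Sarnak
property.\qed

\subsection{Proof of P2 $\Longrightarrow$ P3}\label{s:23}

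Here $\bfu$ may be arbitrary. Let $(Y,\nu,S)$ be a uniquely ergodic model of
$R$. Fix $g\in C(Y)$, an admissible $(b_k)$ and points $y_k\in Y$, and put
$c_k:=\sum_{b_k\le n<b_{k+1}}g(S^{n-b_k}y_k)\bfu(n)$. It suffices to show that
\begin{equation}\label{e:signs}
  \frac1{b_K}\sum_{k<K}e_kc_k\tend K\infty0
  \quad\text{for every }(e_k)\in\{-1,1\}^{\N}.
\end{equation}
Indeed, taking for $e_k$ first the sign of $\operatorname{Re}c_k$ and then the
sign of $\operatorname{Im}c_k$, we obtain $\frac1{b_K}\sum_{k<K}|c_k|\to0$.

Let $W=Y\times\{-1,1\}$ and $\widetilde S=S\times\mathrm{Id}$, and let $T$ be
the shift on $X=W^{\N}$.\footnote{If topological systems are required to be
invertible, use $W^{\Z}$ instead and choose the negative coordinates of $x$
arbitrarily.} The closed invariant set
\[
  X_0:=\{v\in X:\ v_{n+1}=\widetilde Sv_n\text{ for all }n\}
\]
is topologically conjugate to $(W,\widetilde S)$ via $v\mapsto v_0$. It is thus
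a disjoint union of two copies of $(Y,S)$. By unique ergodicity, every
invariant probability measure on $X_0$ is a convex combination of the two
copies $\mu_1,\mu_2$ of $\nu$, and each $(X,\mu_j,T)$ is a model of $R$.

Define $x\in X$ by $x_n=(S^{n-b_k}y_k,e_k)$ for $b_k\le n<b_{k+1}$, and let
$\mu\in\Qgen(x)$. The continuous function
$v\mapsto\operatorname{dist}(v_1,\widetilde Sv_0)$ vanishes at $T^nx$ unless
$n+1$ lies in the set $\{b_k\}$, which has density zero. Its $\mu$-integral is
therefore zero, and the invariance of $\mu$ gives $\mu(X_0)=1$. Hence
$\Qgen(x)\subset\conv(\mu_1,\mu_2)$, and by P2 the point $x$ has the Sarnak
property. Applied along $N=b_K$ to the function $v\mapsto e\,g(y)$, where
$v_0=(y,e)$, this is \eqref{e:signs}.\qed

\medskip
The proof of the Main Theorem is complete.

\section{Beyond the Main Theorem}\label{s:beyond}

Inequality \eqref{e:key} holds for every $G$ and $H$, as long as $|\bfu|\le1$.
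Inequality \eqref{e:integral} holds for every $H$ and every $G$ containing
$g_j$, and it only requires $\pi_j$ to be a factor map.

\subsection{Infinitely many ergodic components}

\begin{proof}[Proof of Theorem~\ref{t:infinite}]
Assume $|\bfu|\le1$, and fix $f\in C(X)$ and $\vep>0$. Choose $(N_i)$ along
which the left-hand side of \eqref{e:key} tends to its upper limit and
$\frac1{N_i}\sum_{n<N_i}\delta_{T^nx}$ converges, say to $\mu$. Let $(Y,S)$
correspond to $\mu$, and let $\mu=\int m\,dP(m)$ be the ergodic decomposition.
Take a dense sequence $(g_j)_{j\ge1}$ in $C(Y)$, write $D_{t,H}$ for the
function $D$ defined by $G=\{g_1,\ldots,g_t\}$ and $H$, and put
\[
  d_t(m):=\sup_{H\ge1}\int D_{t,H}\,dm\qquad(m\in M(X,T)).
\]
Each $d_t$ is Borel, as a supremum of countably many continuous functions, and
$d_t\le\|f\|_\infty+\|g_1\|_\infty$. If $\pi\colon(Y,\nu,S)\to(X,m,T)$ is a
factor map, then \eqref{e:integral} gives
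\[
  d_t(m)\le\min_{j\le t}\|f\circ\pi-g_j\|_{L^1(\nu)}\tend t\infty0.
\]
By dominated convergence, $d_t(\mu)\le\int d_t\,dP<\vep$ for some $t$. For this
$t$, choose $H$ by Lemma~\ref{l:windows}. The upper limit of the right-hand
side of \eqref{e:key} along $(N_i)$ is then at most $2\vep$.
\end{proof}

\subsection{Unbounded arithmetic functions}

We prove the equivalences in Proposition~\ref{p:unbounded}. The implications
P2 $\Rightarrow$ P3 $\Rightarrow$ P1 did not use boundedness, so two
implications remain.

\begin{proof}[Proof that {\rm P1} and \eqref{UI} imply {\rm P2}]
Given $\eta>0$, choose $C\ge1$ such that $\bfv:=\bfu\ind{|\bfu|\le C}$ satisfies
$\limsup\frac1N\sum_{n<N}|\bfu(n)-\bfv(n)|\le\eta$. Given $f$ and $\vep$,
choose $g_j$, $H$ and $D$ as in Section~\ref{s:12}. We may require
$\|g_j\|_\infty\le\|f\|_\infty$, because projecting the values of $g_j$ onto
the closed disc of radius $\|f\|_\infty$ does not increase
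$|f\circ\pi_j-g_j|$. Replacing $\bfu$ by $\bfv$ then changes $Q(n,n+H)$ by at
most $\|f\|_\infty\sum_{h<H}|\bfu(n+h)-\bfv(n+h)|$. Apply \eqref{e:key} to
$\bfv/C$, multiply by $C$, and use \eqref{e:orbit} and Lemma~\ref{l:windows}:
\[
  \limsup_{N\to\infty}\Bigl|\frac1N\sum_{n<N}f(T^nx)\bfu(n)\Bigr|
  \le C\vep+\vep+2\eta\|f\|_\infty.
\]
Let $\vep\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof that {\rm P2} implies \eqref{UI}]
Suppose that the upper limit in \eqref{UI} exceeds $2\delta>0$ for every $C$.
Splitting the sums into dyadic intervals, we find powers of two
$N_1<N_2<\cdots$ with
\[
  \sum_{N_i\le n<2N_i}|\bfu(n)|\ind{|\bfu(n)|>i}>\delta N_i.
\]
Let $A_i$ be the set $\{n\in[N_i,2N_i):|\bfu(n)|>i\}$, cut down to
$\lceil\delta N_i/i\rceil$ elements if it has more. Then
$\sum_{n\in A_i}|\bfu(n)|\ge\delta N_i$, and $A=\bigcup_iA_i$ has density zero.

Let $\D$ be the closed unit disc. Define $z\in\D^{\N}$ by
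$z_n=|\bfu(n)|/\bfu(n)$ for $n\in A$ and $z_n=0$ otherwise. Take a uniquely
ergodic model $(Y,\nu,S)$ of $R$ and any $y\in Y$. In the product of $(Y,S)$
with the shift on $\D^{\N}$, the point $(y,z)$ is generic for
$\nu\otimes\delta_{(0,0,\ldots)}$, and this measure yields a model of $R$. But
$\sum_{n<2N_i}z_n\bfu(n)\ge\delta N_i$ for all $i$, so P2 fails.
\end{proof}

\subsection{An example}

It remains to prove the last assertion of Proposition~\ref{p:unbounded}. Let
$R$ be the one-point system, and let $A\subset\N$ consist of the integers whose
digits in base $4$ are all $0$ or $1$. Then $\#(A\cap[0,s])\le2\sqrt s$ for
$s\ge1$. Put
\[
  \bfu(4m)=\sqrt m,\qquad\bfu(4m+1)=-\sqrt m\qquad(m\in A),
\]
and $\bfu=0$ elsewhere. The partial sums $U(n)=\sum_{l<n}\bfu(l)$ satisfy
$|U(n)|\le\sqrt n\,\ind A(n)$.

Fix an admissible $(b_k)$ and $\ell\ge1$. The integers
$\lfloor b_k/4^\ell\rfloor$ are eventually distinct, and they lie in $A$
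whenever $b_k$ does. Hence $\#\{k\le K:b_k\in A\}\le2^{1-\ell}\sqrt{b_K}+O(1)$,
and
\[
  \sum_{k<K}\Bigl|\sum_{b_k\le n<b_{k+1}}\bfu(n)\Bigr|
  \le2\sum_{k\le K}|U(b_k)|\le2^{2-\ell}b_K+O\bigl(\sqrt{b_K}\bigr).
\]
Since $\ell$ is arbitrary, the one-point model has the strong MOMO property.
Thus P1 holds.

Now let $x\in\{0,1\}^{\N}$ be the indicator of $\{4m:m\in A\}\subset A$. An
interval of length $4^\ell$ contains at most $2^{\ell+1}$ points of $A$. So the
only invariant measure on the orbit closure of $x$ under the shift $T$ is
$\delta_{(0,0,\ldots)}$, and this orbit closure is a uniquely ergodic model of
$R$. However, $A\cap[4^j,4^{j+1})$ has $2^j$ elements, whence
\[
  \frac1{4^{j+2}}\sum_{n<4^{j+2}}x_n\bfu(n)
  \ge\frac{2^j\cdot2^j}{4^{j+2}}=\frac1{16}\qquad(j\ge0).
\]
Therefore P2 fails. Taking $b_k=4^k$ for $k\ge1$ and $y_k=T^{b_k}x$ shows that
P3 fails too.\qed

\end{document}
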